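# The principal indecomposable modules of the dilute Temperley–Lieb algebra in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Loewy structure of every principal indecomposable module of the dilute Temperley–Lieb algebra $\mathsf{dTL}_n(\beta)$, for all $n$ and $\beta$, over any field of positive characteristic. We give its module diagram, its radical and socle series, a closed formula for the radical layer of each composition factor, its Loewy length, and a criterion for its socle to be simple. The results also apply to the ordinary Temperley–Lieb algebra.

## 1. Introduction

### Known results

Belletête and Saint-Aubin [BS] determined the principal indecomposable modules of $\mathsf{dTL}_n(\beta)$ over $\mathbb C$. These have at most four composition factors, simple socle, and Loewy length at most 3. All indecomposable modules over $\mathbb C$ were later classified in [BRS].

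In positive characteristic, the following is known for the Temperley–Lieb algebra and category.

- Decomposition numbers and dimensions of simple modules were computed in [CGM, A, S].
- The category of $\mathrm{SL}_2$ tilting modules was presented by a quiver with relations by Tubbenhauer and Wedrich [TW], and for arbitrary $\beta$ by Sutton, Tubbenhauer, Wedrich and Zhu [STWZ]. Their relations are not homogeneous.
- Martin, Senécal and Spencer [MSS] determined the submodule structure of the *cell* modules.
- Miemietz and Turner [MT1, MT2] described the blocks of $\mathrm{GL}_2$, which correspond to $\beta=\pm2$, by an iterated graded construction. The idea in Section 3 of building the algebra one digit at a time is theirs.

We determine the structure of the *projective* modules. Theorem A(i) is an analogue, for all $\beta$, of the Miemietz–Turner description. To my knowledge, Theorem A(ii), the layer formula of Theorem B and the Loewy lengths of Theorem C are new even for $\beta=\pm2$.

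### Notation

Let $K$ be an algebraically closed field of characteristic $p>0$. Since $\mathsf{dTL}_n$ is cellular, hence split, our statements about radical and socle layers descend to any subfield containing $\beta$.

Put $[0]=0$, $[1]=1$, $[m+1]=\beta[m]-[m-1]$, and let $\ell\ge2$ be minimal with $[\ell]=0$. If there is no such $\ell$, the algebra is semisimple, so we assume that $\ell$ exists. Set
$$b_0=\ell,\qquad b_i=p\ \ (i\ge1),\qquad \rho_i=b_0\cdots b_{i-1}.$$
The *digits* of an integer $x\geq0$ are given by $x=\sum x_i\rho_i$ with $0\le x_i<b_i$. Its *leading position* is the largest $i$ with $x_i\ne0$.

Put $N=n+1$. For $1\le v\le N$, let $L(v)$ be the simple head of the standard module with $v-1$ defects, and let $P(v)$ be its projective cover. Thus $\mathsf{dTL}_n\cong\bigoplus_v(\dim L(v))\,P(v)$.

For a digit $a$ in base $b$, write $a^{(e)}=a$ if $e$ is even and $a^{(e)}=b-a$ if $e$ is odd. Write $\bar\delta\in\{0,1\}$ for the parity of $\delta$.

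**Definition.** A quadruple $(a,a';\delta,e)$, with $a,a'$ digits in base $b$, is *allowed* if $\delta,e\in\{0,1,2\}$,
$$|a^{(e)}-a'|=\bar\delta,\qquad\text{and}\qquad \delta=e\ \text{ whenever } a=a'=0 .$$
A *triple* $s=(v,d,w)$ consists of positive integers $v,w$, called *vertices*, and a finitely supported sequence $d=(d_i)_{i\ge0}$, called its *degree*. We require $(v_i,w_i;d_{i-1},d_i)$ to be allowed in base $b_i$ at every *site* $i\geq0$, where $d_{-1}=0$. Put $|d|=\sum d_i$.

The definition is symmetric in $v$ and $w$. We say that $s$ *factors through* $x$ if there are triples $(v,d',x)$ and $(x,d'',w)$ with $d=d'+d''$.

Let $\mathcal X_N(v)$ be the set of triples $(v,d,w)$ with $w\le N$. Write $(v,d,w)\preceq(v,d',w')$ if $(w,d'-d,w')$ is a triple.

### Results

**Theorem A.**

(i) *The basic algebra of $\mathsf{dTL}_n(\beta)$ has a basis $f_s$, indexed by the triples $(v,d,w)$ with $v,w\le N$, with the following property. The product $f_{(x,d'',w)}f_{(v,d',x)}$ is a nonzero multiple of $f_{(v,d'+d'',w)}$ if $(v,d'+d'',w)$ is a triple. All other products vanish. In particular, the algebra is graded by $d$.*

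(ii) *The relation $\preceq$ is a partial order, and $P(v)$ has one composition factor $L(w)$ for each $(v,d,w)\in\mathcal X_N(v)$. The graded submodules of $P(v)$ correspond exactly to the upper sets of $\mathcal X_N(v)$. With layers numbered from $0$, the radical layer of $s$ is the length of the longest chain ending at $s$. Its socle layer is the length of the longest chain starting at $s$.*

So the Hasse diagram of $\mathcal X_N(v)$ replaces the diamonds of [BS].

Let $\operatorname{supp}v$ be the set of positive integers of the form $\sum\pm v_i\rho_i$. For $u\in\operatorname{supp}v$ there is a unique $0$–$1$ sequence $\sigma=\sigma(v,u)$ such that $u=\sum(-1)^{\sigma_i}v_i\rho_i$ and $\sigma_i=\sigma_{i-1}$ whenever $v_i=0$, where $\sigma_{-1}=0$. Lemma 3 shows that the triples from $v$ to $w$ are exactly
$$s=\bigl(v,\ \sigma(v,u)+\sigma(w,u),\ w\bigr),\qquad u=u(s)\in\operatorname{supp}v\cap\operatorname{supp}w .$$

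Let $s=(v,d,w)$ with $d\ne0$, and put $u=u(s)$. Let $h$ be the largest index with $d_h\ne0$, and let $c$ be the largest multiple of $\rho_{h+1}$ not exceeding $\max(v,w)$. For $0\le j<h$, let $\kappa_j\in\{0,1,2\}$ count the entries of the pair $(v,w)$ that lie in $[c,c+\rho_{j+1})$. When $\kappa_j>0$, put
$$\theta_j=\begin{cases}u+2\rho_{j+1}&\text{if }u_j\ne0,\\ c+\rho_{j+1}+\rho_j+u(s^{(j)})&\text{if }u_j=0.\end{cases}\tag{1}$$
Here the triple $s^{(j)}$ is obtained from $s$ as follows. Reduce both endpoints modulo $\rho_j$. If $d_{j-1}=1$, add $\rho_j$ to the endpoint whose $j$th digit was $0$. Then replace $d_i$ by $0$ for all $i$ at or above the leading position of the larger new endpoint.

**Theorem B.** *The composition factor $s=(v,d,w)$ of $P(v)$ lies in radical layer*
$$\lambda_N(s)=|d|-\sum_{j:\ \kappa_j>0,\ \theta_j>N}\kappa_j ,$$
*where $\lambda_N(s)=0$ if $d=0$. Its socle layer is the maximum of $\lambda_N(w,d'-d,w')$ over all $(v,d',w')\succeq s$ in $\mathcal X_N(v)$.*

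Let $r>i>i'>\cdots$ be the positions of the nonzero digits of $v$, and let $\nu$ be the lowest of them. Let $R$ be the leading position of $N$. Put
$$v^{[r]}=v,\qquad v^{[k]}=v+2(\rho_k-v_r\rho_r)\quad(k>r),$$
and let $k_*$ be the largest $k\geq r$ with $v^{[k]}\le N$.

Put $E=0$ if $\nu=r$. Otherwise let $E$ be the number of $j$ with $i\le j\le r-2$ such that
$$2v_r\rho_r-v+2\rho_{j+1}+\eta_j>N .$$
Here $\eta_j=2v_{i'}\rho_{i'}$ if $j=i>\nu$ and $v_i=b_i-1$, and $\eta_j=0$ otherwise.

**Theorem C.**

(i) *$P(v)$ has Loewy length $1+r+k_*-2\nu-2E$.*

(ii) *The socle of $P(v)$ is not simple if $R>r$ and $2\rho_R-v\le N<v^{[R]}$. In all other cases it is $L(v^{[k_*]})$.*

(iii) *$\mathsf{dTL}_n(\beta)$ is semisimple for $n<\ell$. For $n\ge\ell$ its Loewy length is*
$$3+2\,\#\{j\ge0:\ \ell(p+1)p^j\le n\}.$$

**Example.** Take $p=2$ and $\beta=0$, so $\ell=2$. For $n=4$, the radical layers of $P(3)$ are $3\mid1,5\mid3$ and its socle is $L(3)\oplus L(5)$. Its radical and socle series therefore differ, which never happens over $\mathbb C$. For $n=6$ the radical layers are
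$$P(3):\ 3\mid1,7\mid3,5\mid7,\qquad P(5):\ 5\mid7\mid3\mid7\mid5,\qquad P(7):\ 7\mid3,5\mid1,7,7\mid3,5\mid7 .$$

The layers of projective modules cannot be obtained by adding those of cell modules. For $n=28$, the triple $(13,(1,2,1,1),23)$ has $u=11$ and lies in layer $5$. Its halves $(11,(1,1),13)$ and $(11,(0,1,1,1),23)$ both lie in layer $2$.

## 2. Tilting modules

The Temperley–Lieb categories with loop values $\beta$ and $-\beta$ are isomorphic as linear categories: multiply a cap in position $i$ by $(-1)^i$ and a cup in position $i$ by $(-1)^{i+1}$. We may therefore assume $\beta=-(q+q^{-1})$ with $q^{\ell^2}=1$. Either $q=1$ and $\ell=p$, or $q^2$ has order $\ell$.

Let $\mathcal C$ be the category of finite-dimensional type 1 modules for Lusztig's quantum group of $\mathfrak{sl}_2$ at $q$. For $q=1$ this means rational $\mathrm{SL}_2$-modules. Let $V$ be the natural module and $T(v)$ the indecomposable tilting module of highest weight $v-1$. A bar denotes the corresponding object for $q=1$.

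Put $\chi_v=(t^v-t^{-v})/(t-t^{-1})$. Put $\mu_0=1$ and $\mu_a=t^a+t^{-a}$ for $a\geq1$. We use the following standard facts; see [D1], [D2, Ch. 3], [L, Ch. 35] and [STWZ].

**(F1)** Tilting modules are closed under tensor products and are determined by their characters. For tilting $M,M'$, the dimension of $\operatorname{Hom}(M,M')$ is the constant term of $-\frac12(t-t^{-1})^2\operatorname{ch}M\operatorname{ch}M'$.

**(F2)** Frobenius pullback $M\mapsto M^F$ is a monoidal functor $\bar{\mathcal C}\to\mathcal C$. It preserves underlying spaces and maps, and multiplies weights by $\ell$.

**(F3)** For $1\le a\le\ell$, the modules $T(a)$ and $T(a)\otimes\bar V^F$ are simple, and $\operatorname{ch}T(a)=\chi_a$. For $0\le a<\ell$, the module $Q_a=T(\ell+a)$ has character $\chi_\ell\mu_a$. If $a\neq0$, it is uniserial with factors $T(\ell-a)$, $T(a)\otimes\bar V^F$, $T(\ell-a)$. For $m\geq1$ we have Donkin's formula $T(a+\ell m)\cong Q_a\otimes\bar T(m)^F$.

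**(F4)** The Temperley–Lieb category is equivalent to the full subcategory of $\mathcal C$ on the tensor powers of $V$.

Expanding the tensor power according to the set of vacancies, (F4) gives
$$\mathsf{dTL}_n\cong\operatorname{End}\bigl((\mathbf 1\oplus V)^{\otimes n}\bigr).$$
The module $V^{\otimes k}$ is the sum of $T(k+1)$ and modules $T(u)$ with $u\le k$. So the basic algebra of $\mathsf{dTL}_n$ is $\bigoplus_{v,w\le N}\operatorname{Hom}(T(v),T(w))$.

An idempotent with image $T(v)$ lies in the span of the diagrams with at most $k$ through-strings exactly when $k\ge v-1$. Hence $P(v)$ corresponds to $\bigoplus_{w\le N}\operatorname{Hom}(T(v),T(w))$.

## 3. Removing one digit

Let $\Lambda=\mathbf 1\oplus V\oplus\mathbf 1$ be the graded algebra in $\mathcal C$, in degrees $0,1,2$, whose product $V\otimes V\to\mathbf 1$ is the cap. Define graded left $\Lambda$-modules by $X_v=\Lambda\otimes T(v)$ for $v\ge1$, and $X_0=\mathbf 1$ placed in degree $1$. Let $\mathcal A_\delta(v,w)$ be the space of $\Lambda$-linear maps $X_v\to X_w$ of degree $\delta$.

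For $v,w\ge1$ we have $\mathcal A_\delta(v,w)=\operatorname{Hom}(T(v),\Lambda^\delta\otimes T(w))$. The spaces $\mathcal A(v,0)=\operatorname{Hom}(T(v),\mathbf 1)$ and $\mathcal A(0,w)=\operatorname{Hom}(\mathbf 1,T(w))$ lie in degree $1$. The space $\mathcal A(0,0)=K$ lies in degree $0$.

**Proposition 1.** *For $0\le a,a'<\ell$ and $m,m'\ge0$ there are isomorphisms*
$$\mathcal A_\delta(a+\ell m,\ a'+\ell m')\cong\bigoplus_{e:\ (a,a';\delta,e)\text{ allowed}}\bar{\mathcal A}_e(m,m')$$
*with the following property. Let $f$ and $f'$ be composable elements of the summands $(\delta,e)$ and $(\delta',e')$. If the summand $(\delta+\delta',e+e')$ is present, their composite lies in it and equals a nonzero scalar times their composite in $\bar{\mathcal A}$. Otherwise their composite is zero.*

### Reduction to a finite problem

Introduce $2\ell$ symbols, called *pieces*: a *large* piece $a$ and a *small* piece $a^\circ$ for each digit $0\le a<\ell$. A piece is *regular* if its digit is nonzero. Two pieces are *neighbours* if they have the same size and their digits differ by $1$.

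Put $Z_a=\Lambda\otimes Q_a$, $Z_{a^\circ}=X_a$ and $Q_{a^\circ}=T(a)$, where $T(0)=0$. By (F3),
$$X_{a+\ell m}=Z_\alpha\otimes M^F,$$
where $(\alpha,M)=(a,\bar T(m))$ if $m\ge1$ and $(\alpha,M)=(a^\circ,\mathbf 1)$ if $m=0$.

Call a type $(\alpha,\alpha';\delta,e)$ *permitted* if its quadruple of digits is allowed, with $e=0$ when both pieces are small and $e=1$ when exactly one is small. Writing $\operatorname{Hom}_\delta$ for $\Lambda$-linear maps of degree $\delta$, put
$$A_\delta(\alpha,\alpha')=\operatorname{Hom}_\delta(Z_\alpha,Z_{\alpha'}),\qquad B_\delta(\alpha,\alpha')=\operatorname{Hom}_\delta(Z_\alpha\otimes\bar V^F,Z_{\alpha'}).$$

Let $M,M'$ be tilting $\mathrm{SL}_2$-modules, taken to be $\mathbf 1$ when the corresponding piece is small. We claim that $g\otimes f\mapsto(g\otimes1)(1\otimes f^F)$ is an isomorphism
$$A_\delta\otimes\operatorname{Hom}(M,M')\ \oplus\ B_\delta\otimes\operatorname{Hom}(M,\bar V\otimes M')\ \longrightarrow\ \operatorname{Hom}_\delta(Z_\alpha\otimes M^F,Z_{\alpha'}\otimes M'^F).\tag{2}$$

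*Injectivity.* Let $\mathsf v_\pm$ be a weight basis of $\bar V$. Each of the subspaces $Z_\alpha\otimes\mathsf v_\pm$ generates $Z_\alpha\otimes\bar V^F$ under the quantum group, by applying an $\ell$th divided power. So $g\in B_\delta$ is determined by either of the linear maps $g_\pm=g(-\otimes\mathsf v_\pm)$. These have weights $\pm\ell$, while elements of $A_\delta$ have weight $0$. Bases of $A_\delta$ and $B_\delta$ therefore give linearly independent linear maps $Z_\alpha\to Z_{\alpha'}$, and (2) is injective.

*Both pieces large.* All exponents in $\mu_a\mu_{a'}\operatorname{ch}\Lambda^\delta$ have absolute value less than $2\ell$. Only the multiples of $\ell$ contribute in (F1). So the target of (2) has dimension
$$c_0\dim\operatorname{Hom}(M,M')+c_1\dim\operatorname{Hom}(M,\bar V\otimes M'),$$
where $c_0$ and $c_1$ are the coefficients of $t^0$ and $t^\ell$ in that product. Expanding it shows that $c_0$ is the number of allowed even $e$, and $c_1$ is the number of allowed odd $e$. Taking $M'=\mathbf 1$ and $M=\mathbf 1$ or $\bar V$ gives $\dim A_\delta=c_0$ and $\dim B_\delta=c_1$.

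*At least one piece small.* The degree $\delta$ part of $Z_{a^\circ}$ is the sum of the $T(j)$ with $1\le j\le\ell$ and $|j-a|=\bar\delta$. By (F1), the Hom space between $Q_{a'}\otimes M^F$ and $T(j)$, in either direction, has dimension $\dim\operatorname{Hom}(M,\mathbf 1)$ if $a'+j=\ell$, and is zero otherwise. Together with the simplicity statements in (F3), this shows that $B_\delta=0$, that $\dim A_\delta$ is the number of permitted $e$, and that the two sides of (2) have equal dimension. The claim follows.

Put $\mathcal R=A\oplus B$. Define products in $\mathcal R$ by composition, tensoring with $\bar V^F$ where necessary. If $g,g'\in B$, then by (2) we have $g'\circ(g\otimes1)=g''\otimes\mathrm{cap}$ for a unique $g''\in A$, and we set $g'g=g''$. This product is clearly associative when at most two factors lie in $B$, which is all we use.

Under (2), composition becomes
$$(g'\otimes f')\circ(g\otimes f)=g'g\otimes f'f,\tag{3}$$
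where the cap is applied in $f'f$ if two copies of $\bar V$ occur.

**Lemma 2.** *$\mathcal R$ has a second grading $e$ such that $\mathcal R_{\delta,e}(\alpha,\alpha')$ has dimension $1$ for permitted types and is zero otherwise. Between large pieces, $B$ is the part with $e=1$. A product of two nonzero homogeneous elements is nonzero exactly when its type is permitted.*

The lemma implies Proposition 1. For a permitted type, the corresponding Hom factor in (2) is $\bar{\mathcal A}_e(m,m')$. When the type of the product is permitted, $f'f$ in (3) is the composite in $\bar{\mathcal A}$. For a type that is allowed but not permitted, $\bar{\mathcal A}_e(m,m')=0$.

### Proof of Lemma 2

The value of $e$ is prescribed except on the spaces $A$ between large pieces.

**Degree $\delta=0$.** For a non-regular piece, the only maps of degree $0$ to or from it are multiples of its identity. Between regular pieces, a basis consists of:

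- the identities, with $e=0$;
- maps $y_a\in B_0(a,\ell-a)$, projections $\pi:Q_a\to T(\ell-a)$ and inclusions $\iota:T(\ell-a)\to Q_a$, with $e=1$;
- the maps $z_a=\iota\pi$, with $e=2$.

There is no nonzero map $Q_a\otimes\bar V^F\to T(a)$. So the image of $y_a$ is the radical of $Q_{\ell-a}$, which has length $2$. In particular $y_{\ell-a}y_a$ is not invertible. It is nonzero, since otherwise $y_{\ell-a}$ would factor through the simple module $T(a)\otimes\bar V^F$. Hence $y_{\ell-a}y_a\in K^\times z_a$.

The products $zz$, $zy$, $yz$, $\pi z$, $z\iota$ and $\pi\iota$ vanish by uniseriality. The products $\pi y$ and $y\iota$ lie in zero spaces $B$. This proves the lemma for $\mathcal R_0$.

**Degree $\delta=1$.** Let $W_\alpha$ be the degree $1$ part of $Z_\alpha$. Taking components gives
$$A_1(\alpha,\alpha')=\operatorname{Hom}(Q_\alpha,W_{\alpha'})\quad(\alpha\ne0^\circ),\qquad A_1(\alpha,\alpha')=\operatorname{Hom}(W_\alpha,Q_{\alpha'})\quad(\alpha'\ne0^\circ),$$
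and similarly for $B_1$.

By characters, $W_\alpha$ is the direct sum of the $Q_\gamma$, for $\gamma$ a regular neighbour of $\alpha$, and the following extra summands:

- $Q_0\oplus Q_0$ if $\alpha=1$;
- $Q_0\otimes\bar V^F$ if $\alpha=\ell-1$;
- $Q_0$ if $\alpha=(\ell-1)^\circ$.

For $\ell=2$ the first two occur together. By (2), the extra summands contribute nothing to maps to or from regular pieces.

For neighbours $\gamma,\gamma'$ we choose $x_{\gamma\gamma'}\in A_1(\gamma,\gamma')$, with $e=0$, as follows. For small pieces take any basis vector.

For large pieces, $A_1(\gamma,\gamma')$ has dimension $2$. By the decomposition of $W$, it is free of rank one over the endomorphism ring $K[z]/(z^2)$ of each regular end. It thus has a unique one-dimensional submodule. If both ends are regular, this line is the same for both, because the two actions commute. Give this line degree $e=2$, and choose $x_{\gamma\gamma'}$ outside it.

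For regular $\alpha$, the decomposition of $W_{\alpha'}$ now gives
$$\mathcal R_1(\alpha,\alpha')=\bigoplus_\gamma x_{\gamma\alpha'}\mathcal R_0(\alpha,\gamma),\qquad \mathcal R_1(\alpha',\alpha)=\bigoplus_\gamma\mathcal R_0(\gamma,\alpha)\,x_{\alpha'\gamma}.\tag{4}$$
Here $\gamma$ runs over the regular neighbours of $\alpha'$. Multiplication by $x$ in (4) is injective and preserves $e$.

**Degree $\delta=2$.** Let $\omega$ be multiplication by $\Lambda^2=\mathbf 1$. It commutes with all maps, and $\mathcal R_2=\omega\mathcal R_0$. For regular $\gamma$, the product $x_{\alpha'\gamma}x_{\gamma\alpha'}$ is $\omega$ times a unit of $\operatorname{End}Q_\gamma$. Indeed, up to units it is the inclusion of $Q_\gamma$ in $W_{\alpha'}$ followed by the projection.

We now normalise the $x$'s between large pieces. The pairing $A_1(1,0)\times A_1(0,1)\to A_2(0,0)=K\omega$ is perfect, because of the summand $Q_0\oplus Q_0$ of $W_1$. Since $z_1^2=0$, it follows that $x_{10}z_1x_{01}\ne0$. Adding a multiple of $x_{10}z_1$ to $x_{10}$, we arrange that
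$$x_{10}x_{01}=0 .$$
Put $\omega_a=x_{a-1,a}x_{a,a-1}$ for $1\le a<\ell$. For $a=1,\dots,\ell-2$ in turn, multiply $x_{a+1,a}$ by a unit of $\operatorname{End}Q_a$ so that $x_{a+1,a}x_{a,a+1}=\omega_a$. For small regular $\gamma$ put $\omega_\gamma=\omega$. Now
$$x_{\alpha'\gamma}x_{\gamma\alpha'}\in K^\times\omega_\gamma\quad\text{for every regular }\gamma\text{ and every neighbour }\alpha' .\tag{5}$$

Between regular pieces define $\mathcal R_{2,e}(\alpha,\alpha')=\mathcal R_{0,e}\,\omega_\alpha=\omega_{\alpha'}\mathcal R_{0,e}$. The two expressions agree because $z$ annihilates the elements of $\mathcal R_0$ with $e>0$. The only remaining nonzero space is $\mathcal R_2(0,0)$, to which we give degree $e=2$.

**Products.** We treat each pair of $\delta$-degrees.

The cases $(0,2)$ and $(2,0)$ follow at once from the case $(0,0)$. So do $(0,1)$ and $(1,0)$, by (4). For example, $(x_{\gamma\alpha'}g')g=x_{\gamma\alpha'}(g'g)$, and its type is permitted exactly when that of $g'g$ is, since $\gamma$ and $\alpha'$ have the same size.

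Consider the case $(1,1)$ with both outer pieces regular. By (4), the product has the form
$$g'\,x_{\alpha'\gamma'}\,x_{\gamma\alpha'}\,g,\qquad g,g'\in\mathcal R_0\text{ homogeneous}.$$
If $\gamma\ne\gamma'$, the product vanishes, because $A_2(\gamma,\gamma')=0$, and its type violates the digit condition. If $\gamma=\gamma'$, then (5) reduces the assertion to the case $(0,0)$.

If an outer piece is not regular, the target space is zero unless both outer pieces are the large piece $0$. There are then three permitted kinds of product.

- Products of elements of $A$ through the piece $1$. These behave as required by our normalisation.
- Products of elements of $B$ through $\ell-1$. The first factor is the inclusion of the extra summand $Q_0\otimes\bar V^F$. The second is nonzero on that summand tensored with $\bar V^F$, since it vanishes on all the others. So the product is nonzero.
- Products through $(\ell-1)^\circ$. These are the inclusion of the extra summand $Q_0$ followed by the projection, so they are nonzero.

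A product of an element of $A$ with an element of $B$ lies in $B_2(0,0)=0$. Finally, products of total $\delta$-degree greater than $2$ vanish. ∎

## 4. The diagrams

**Proof of Theorem A.** Choose $k$ with $N<\rho_k$. Apply Proposition 1 to $\operatorname{Hom}(T(v),T(w))=\mathcal A_0(v,w)$, once for $q$ and then $k-1$ times for $q=1$.

We obtain one summand $\bar{\mathcal A}_{d_{k-1}}(0,0)$ for each sequence $(d_0,\dots,d_{k-1})$ that satisfies the conditions at sites $0,\dots,k-1$. This summand is $K$ if $d_{k-1}=0$, and zero otherwise. The surviving sequences are exactly the triples. The multiplication rule in (i) is that of Proposition 1.

The $f_s$ with $d\ne0$ span a nilpotent ideal with semisimple quotient, so they span the radical $J$. The projective module has basis $f_s$, $s\in\mathcal X_N(v)$, and the submodule generated by $f_s$ is spanned by the $f_{s'}$ with $s'\succeq s$. Hence $\preceq$ is transitive. It is antisymmetric by degree.

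Each component of fixed degree and endpoint has dimension at most $1$. So graded submodules are spanned by basis vectors, and they correspond to the upper sets. Both $J^mP(v)$ and the annihilator of $J^m$ in $P(v)$ are graded. By (i), $f_s\in J^mP(v)$ exactly when a chain of length $m$ ends at $s$, and $J^mf_s\ne0$ exactly when a chain of length $m$ starts at $s$. ∎

Since $N$ was arbitrary, we may use the multiplication rule for larger vertices too.

**Lemma 3.** *The map $u\mapsto s=(v,\sigma(v,u)+\sigma(w,u),w)$ is a bijection from $\operatorname{supp}v\cap\operatorname{supp}w$ to the triples from $v$ to $w$. Moreover, $u$ is the least vertex through which $s$ factors.*

*Proof.* Put $\sigma=\sigma(v,u)$, $\tau=\sigma(w,u)$ and $d=\sigma+\tau$. Carrying digits gives
$$u_i=v_i^{(\sigma_i)}-\sigma_{i-1}=w_i^{(\tau_i)}-\tau_{i-1}.\tag{6}$$
It follows that $(v,\sigma,u)$, $(u,\tau,w)$ and $s$ are triples.

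Let $s$ factor through $x$ with degrees $d',d''$. Suppose that $x$ and $u$ agree above site $i$ and that $d'_i=\sigma_i$. This holds for large $i$. Then
$$|x_i-u_i-\sigma_{i-1}|=\overline{d'_{i-1}},\qquad |x_i-u_i-\tau_{i-1}|=\overline{d''_{i-1}}.\tag{7}$$
In each of the cases $d_{i-1}=0,1,2$, this gives $x_i\ge u_i$, with equality only if $d'_{i-1}=\sigma_{i-1}$. By descending induction, $x\ge u$.

The map is therefore injective. By (F3), $\operatorname{ch}T(v)=\sum_{u\in\operatorname{supp}v}\chi_u$. So by (F1) and Theorem A, the two sets have the same size. ∎

## 5. The radical layers

The allowed quadruples $(a,0;\delta,e)$ are those with
$$(a;\delta,e)\in\{(0;0,0),\ (1;1,0),\ (0;2,2),\ (1;1,2),\ (b-1;1,1)\}.\tag{8}$$
Inspecting the last three gives the following.

**(Z)** If $(a,0;\delta,e)$ is allowed and $e\ne0$, then $\delta\ne0$, and both $(a,1;\delta-1,e)$ and $(a,b-1;\delta-1,e-1)$ are allowed.

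A *step at $i$* is a triple whose degree is the $i$th unit vector. It replaces a nonzero digit $x_i$ by $b_i-x_i$, changes $x_{i+1}$ by $\pm1$, and fixes the other digits.

Fix $s=(v,d,w)$ with $d\ne0$, and let $h,c,u$ be as in Section 1. If $d_h=1$, exactly one endpoint is at least $c$. If $d_h=2$, both are. In either case $u<c$, by (6).

**Lemma 4.** *There is a largest $i\le h$ with $w_i\ne0$, and $s$ has a factorisation whose second factor is a step $x\to w$ at $i$. If $i=h$ and $w\ge c$, we can take $x<c$.*

*Proof.* By (Z) and $d_{-1}=0$, the index $i$ exists and $d_i,\dots,d_h\ne0$. Define $x$ by changing two digits of $w$. Put $x_i=b_i-w_i$, and put
$$x_{i+1}=\begin{cases}1& i<h,\\ v_{h+1}& i=h,\ d_h=1,\\ w_{h+1}-1& i=h,\ d_h=2.\end{cases}$$
In the last case $v_{h+1}=w_{h+1}\ne0$, since $d_{h+1}=0$. The site conditions are immediate, using (Z) at site $i+1$ when $i<h$. ∎

A *path* for $s$ is a sequence of steps whose product is a nonzero multiple of $f_s$. Its vertices may exceed $N$; call those that do *high*.

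By Lemma 4, every factorisation of $s$ refines to a path. Conversely, cutting a path at its vertices that are not high gives a factorisation in the basic algebra. Hence, for $v,w\le N$,
$$\text{radical layer of }s=|d|-\min_{\text{paths}}\#\{\text{visits to high vertices}\}.\tag{9}$$

**Lemma 5.** *Let $j<h$ and $w\in[c,c+\rho_{j+1})$. For $0\le\xi<\rho_{j+1}$ put $x^\pm=c\pm\rho_{j+1}+\xi$. Let $\varepsilon$ be the indicator sequence of $\{j+1,\dots,h\}$. Let $g$ be a degree with $g_j=1$ and $g_k=0$ for $k>j$.*

*Then $(x^-,\varepsilon,x^+)$ is a triple. The triple $s$ factors through $x^+$ with second degree $g$ if and only if it factors through $x^-$ with second degree $g+\varepsilon$. Every factorisation of $s$ through a vertex below $c$ has the latter form.*

*Proof.* At sites $j+1,\dots,h$, the digits of $w$ are $0$, those of $x^-$ are $b_k-1$, and those of $x^+$ are $1,0,\dots,0$. The first assertion follows.

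At sites up to $j$, the two factorisations impose the same conditions. At sites $j+1,\dots,h$, the conditions for both hold automatically by (Z). At higher sites they hold by the definition of $c$.

Finally, suppose that $s$ factors through $x<c$. Then $x_{h+1}=w_{h+1}-1$, and the second factor has degree $1$ at $h$. Applying (8) at the sites $k=h,\dots,j+1$ in turn forces $x_k=b_k-1$ and degree $1$ at $k-1$. ∎

**Proof of Theorem B.** For $\kappa_j>0$, let $m_j$ be the least vertex below $c$ with nonzero $j$th digit through which $s$ factors. Its existence is shown in Step 1. Put $\Theta_j=m_j+2\rho_{j+1}$. By Lemma 5,
$$c+\rho_{j+1}<\Theta_j<c+2\rho_{j+1}.\tag{10}$$
These intervals are disjoint, so $\Theta_j$ increases with $j$. We first prove the theorem with $\Theta_j$ in place of $\theta_j$.

*Step 1: unavoidable high vertices.* Suppose $w\in[c,c+\rho_{j+1})$, and take any path. A step at $k+1$ leaves digit $k+1$ nonzero, whereas $w_{j+1}=\dots=w_h=0$. So for $j\le k<h$, the last step at $k$ comes after the last step at $k+1$.

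The vertex just before the last step at $j$ is therefore of the form $x^+$, with $\xi_j\ne0$. By Lemma 5, $m_j$ exists and this vertex is at least $\Theta_j$.

These vertices are distinct for distinct $j$, and they occur after the last step at $h$. The analogous vertices for $v$ occur before the first step at $h$. Every path thus makes at least $\sum_{\Theta_j>N}\kappa_j$ visits to high vertices.

*Step 2: a path attaining the bound.* By symmetry assume $w\ge c$, and let $i$ be as in Lemma 4. The indices $j<h$ with $w\in[c,c+\rho_{j+1})$ are $i,\dots,h-1$. Let $H_w$ be the number of these with $\Theta_j>N$.

We factor $s$ through a vertex below $c$, so that the second factor has a path with at most $H_w$ high vertices. There are two cases.

(a) *$H_w=h-i$.* Take the step $x\to w$ of Lemma 4. If $i=h$, we are done. Otherwise $x$ has the form $x^+$ for $j=i$. By Lemma 5, $s$ factors through $x^-$ with a second factor of total degree $h-i+1$. A path for that factor has only $h-i$ interior vertices.

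(b) *Some $j\in[i,h)$ has $\Theta_j\le N$.* Take the largest such $j$. Factor $s$ through $x^-=m_j$, and factor the second factor through $x^+=\Theta_j$. A path from $x^-$ to $x^+$ has $h-j-1=H_w$ interior vertices. By the mirror image of Lemma 4, we may leave $x^+$ by a step at $j$. All later steps are at positions below $j$, so all later vertices are less than $c+\rho_{j+1}<N$.

If $d_h=1$, the remaining first factor has degree $0$ at $h$ and above. Its paths stay below $c\le N$, and we are done.

Let $d_h=2$. Suppose case (a) holds at one endpoint, which by symmetry we take to be $v$. First split off the factor at $w$. Then apply the mirror image of construction (a) to the remaining factor. This is legitimate because construction (a) makes no use of the numbers $\Theta_j$. What is left stays below $c$.

If case (b) holds at both endpoints, it selects the same $j$ and the same vertex $m_j$ for both. Factor $s$ through $m_j$ and apply (b) on each side.

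Together with (9), this proves the layer formula with $\Theta_j$.

*Step 3: $\Theta_j=\theta_j$.* If $u_j\ne0$, then $m_j=u$ by Lemma 3.

Suppose $u_j=0$, and by symmetry that $w\in[c,c+\rho_{j+1})$. Lemma 5 gives $\tau_j=1$. Then (6) gives $\tau_{j-1}=1$, $w_j=b_j-1$ and $v_j^{(\sigma_j)}=\sigma_{j-1}$.

Consider factorisations through vertices $x^-$, with degrees $d',d''$. By (7), the $j$th digit of $x^-$ is $1$ exactly when $d''_{j-1}$ is even, and the conditions at site $j$ are then satisfied. Thus
$$m_j=c-\rho_{j+1}+\rho_j+\zeta,$$
where $\zeta<\rho_j$ is the least solution of the factorisation conditions at the sites below $j$ with $d''_{j-1}$ even. It remains to show that such solutions exist and that $\zeta=u(s^{(j)})$.

If $d_{j-1}=1$, then $v_j=0$, and we require $d''_{j-1}=0$. The solutions are exactly the factorisations of $s^{(j)}$ through vertices below $\rho_j$. So $\zeta=u(s^{(j)})$.

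If $d_{j-1}=2$, let $k<j$ be maximal with $(v_k,w_k)\ne(0,0)$; it exists by (Z). Then $d_k=\dots=d_{j-1}=2$. At the sites strictly between $k$ and $j$, the least possible digit is $0$. Choosing it amounts to requiring $(d'_k,d''_k)=(d'_{j-1},d''_{j-1})$, which may be $(0,2)$ or $(2,0)$.

At the sites up to $k$, the solutions for these two choices together are the same as those for $s^{(j)}$, where the pair of degrees at $k$ is $(0,0)$. Indeed, the distance conditions depend only on parity. The extra condition for two zero digits at site $k$ can concern at most one factor. In that event the other factor has degree $1$ at $k-1$. So the factor concerned has degree $0$ at $k-1$, and we give it degree $0$ at $k$. Again $\zeta=u(s^{(j)})$.

This proves the formula for $\lambda_N$. The statement on socle layers follows from Theorem A, since chains from $s$ to $(v,d',w')$ correspond to factorisations of $f_{(w,d'-d,w')}$ in the basic algebra. ∎

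## 6. Loewy lengths and socles

For $k\ge r$, let $d^{[k]}$ equal $2$ on $[\nu,r)$, $1$ on $[r,k)$, and $0$ elsewhere. Put $s^{[k]}=(v,d^{[k]},v^{[k]})$.

**Lemma 6.** *If $(v,d,w)$ is a triple with $w<\rho_{k+1}$, then $(w,d^{[k]}-d,v^{[k]})$ is a triple. In particular $s^{[k]}$ is a triple, and $(v,d,w)\preceq s^{[k]}$.*

*Proof.* By (8) and finiteness of support, we have $w_j=d_j=0$ for $j<\nu$, $d_j\le1$ for $j\ge r$, and $d_j=0$ for $j\ge k$.

Below site $r$, the digits of $v^{[k]}$ are those of $v$. Replacing degrees by their complements to $2$ preserves parities and equalities, so the conditions hold at the sites between $\nu$ and $r$. At the sites $\nu$ and $r$, the digit of $v^{[k]}$ is nonzero, so only parities matter. The conditions hold there too, because the $r$th digit of $v^{[k]}$ is $v_r$ when $d^{[k]}_r=0$ and $b_r-v_r$ when $d^{[k]}_r=1$.

For $r<j<k$, the $j$th digit of $v^{[k]}$ is $b_j-1$. By (8), $(w_j;d_{j-1},d_j)$ is one of $(0;0,0)$, $(1;1,0)$, $(b_j-1;1,1)$. In each case the complementary quadruple is allowed. For $j=k>r$, the digit of $v^{[k]}$ is $1$ and only the first two cases occur. Their complements are again allowed. ∎

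**Proof of Theorem C.** We prove (i) and (ii) together.

Suppose $R=r$. By Lemma 6, $s^{[r]}$ is the greatest element of $\mathcal X_N(v)$. So the socle is $L(v)$, and the Loewy length is $1+\lambda_N(s^{[r]})$. If $\nu=r$, this equals $1$.

Otherwise $s^{[r]}$ has $h=r-1$, $c=v_r\rho_r$ and $u=2c-v$. We have $\kappa_j=2$ for $i\le j\le r-2$, and $\kappa_j=0$ for $j<i$. For $i\le j\le r-2$, the digit $u_j$ vanishes exactly when $j=i>\nu$ and $v_i=b_i-1$. In that case the truncated triple in (1) has least vertex $2v_{i'}\rho_{i'}-(v\bmod\rho_i)$. Hence
$$\theta_j=2c-v+2\rho_{j+1}+\eta_j,\qquad \lambda_N(s^{[r]})=2(r-\nu)-2E .$$

Suppose $R>r$. Then $E=0$, by (10) applied to $s^{[r]}$.

If $v^{[R]}\le N$, then $s^{[R]}$ is the greatest element. All its $\kappa_j$ vanish, since $v<\rho_R$ and the digit of $v^{[R]}$ at $R-1$ is nonzero. So its layer is $|d^{[R]}|=r+R-2\nu$.

If $v^{[R]}>N$, then $k_*=R-1$, and every element of $\mathcal X_N(v)$ has $|d|\le|d^{[R]}|-1=|d^{[R-1]}|$. The triple $s^{[R-1]}$ lies in layer $|d^{[R-1]}|$, because its paths stay below $\rho_R$. This completes the proof of (i).

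In this last case $s^{[R-1]}$ is maximal. It is the greatest element exactly when no triple from $v$ ends in $[\rho_R,N]$, since such a triple has $d_{R-1}=1$. For $\rho_R\le w<2\rho_R$, the least element of $\operatorname{supp}w$ is $2\rho_R-w$, while the greatest element of $\operatorname{supp}v$ is $v$. By Lemma 3, the least endpoint $w\ge\rho_R$ is therefore $2\rho_R-v$. The socle is spanned by the maximal elements, so (ii) follows.

For (iii), the cases $R\le1$ are immediate from (i), taking $v=\ell+1$ when $n\geq\ell$. Let $R\ge2$. By (i), all Loewy lengths are at most $2R+1$. If $N>\rho_R+\rho_{R-1}$, this bound is attained by $v=\rho_R+\rho_{R-1}+1$.

Now suppose $N\le\rho_R+\rho_{R-1}$. The module $P(\rho_R-1)$ has Loewy length at least $2R-1$. A larger Loewy length would require $\nu=0$, $k_*=R$ and $r\in\{R-1,R\}$.

- If $r=R-1$, then $v^{[R]}>\rho_R+\rho_{R-1}\ge N$, contradicting $k_*=R$.
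- If $r=R$, then $i\le R-2$ and $\theta_{R-2}>N$ by (10). So $E\ge1$, and the Loewy length is at most $2R-1$.

The Loewy length of the algebra is therefore $3+2\,\#\{k\ge2:\rho_k+\rho_{k-1}\le n\}$. Since $\rho_k+\rho_{k-1}=\ell(p+1)p^{k-2}$, this is (iii). ∎

**The ordinary Temperley–Lieb algebra.** We have $\mathsf{TL}_n(\beta)=\operatorname{End}(V^{\otimes n})$. Unless $\beta=0$ and $n$ is even, this algebra has $\lfloor n/2\rfloor+1$ simple modules [GL]. The summands of $V^{\otimes n}$ are then all the $T(v)$ with $v\le N$ and $v\equiv N \pmod 2$. Triples preserve parity, by Lemma 3. So Theorems A, B, C(i) and C(ii) hold for $\mathsf{TL}_n(\beta)$, restricted to these vertices. If $\beta=0$ and $n\geq2$ is even, only $T(1)$ is missing, and Theorem A holds after deleting the vertex $1$.
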